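\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\hs}{\mathrm{HS}}
\newcommand{\Sine}{\mathrm{Sine}_\beta}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Tr}{Tr}
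\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\title[The sharp threshold for spectral independence]{The sharp threshold and the critical regime for spectral independence of correlated random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider two real symmetric or complex Hermitian $N\times N$ random matrices with correlations inside each matrix and across the pair. Kolupaiev proved that their local bulk statistics are asymptotically independent if every pair of corresponding entries is decorrelated by at least $N^{-1+\epsilon}$. We show that it suffices that the \emph{average} decorrelation $\bar\alpha$ satisfies $N\bar\alpha\to\infty$. For positively correlated matrices with a common mean and covariance structure, we prove that the statistics at bulk energies $E^{(1)},E^{(2)}$ are independent if and only if $N\bar\alpha+N|E^{(1)}-E^{(2)}|\to\infty$. When $\bar\alpha$ is of order $1/N$ and all entrywise correlations tend to one, the joint law has a universal limit with a single explicit parameter.
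\end{abstract}

\maketitle

\section{Introduction}

The bulk eigenvalues of a mean-field random matrix converge locally to the $\Sine$ process. For two dependent matrices, one may ask how much of the dependence survives in this limit. Figalli and Guionnet \cite{FG} showed that none does in invariant multi-matrix models with small coupling. Kolupaiev \cite{K} found that the same is true for a large class of non-invariant pairs, even if the matrices are almost equal.

To describe his result, let $H^{(1)},H^{(2)}$ be real Wigner matrices with the same variances, whose $(a,b)$ entries have correlation $r_{ab}\ge0$. By \cite{K}, the local statistics are asymptotically independent if $1-r_{ab}\ge N^{-1+\epsilon}$ for \emph{all} $a,b$, and they may fail to be so if $1-r_{ab}\le N^{-1-\epsilon}$. This leaves open the window in which the transition takes place. It also excludes every pair of matrices that share even one entry. We address the following question.

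\medskip
\noindent\textbf{Q.:} What is the exact condition for independence, and what is the joint law at the threshold?
\medskip

In the Wigner setting our answer reads as follows. Let $\bar\alpha$ be the average of $1-r_{ab}$. The local statistics at bulk energies $E^{(1)}$ and $E^{(2)}$ are asymptotically independent if and only if
\begin{equation}\label{eq:iff}
N\bar\alpha+N|E^{(1)}-E^{(2)}|\to\infty .
\end{equation}
For example, resampling an arbitrary deterministic set of $k$ entries refreshes the local statistics at a given bulk energy exactly when $k/N\to\infty$. If $1-r_{ab}=\tau/N$, the joint limit at an energy $E$ is the same as for two snapshots of Dyson's Brownian motion. Their time lag is $2\tau(\pi\rho_{\rm sc}(E))^2$ in microscopic units, however the entries are coupled.

We prove these statements for the deformed and linearly filtered matrices of \cite{K}. Theorem~\ref{theo:main} shows that $N\bar\alpha\to\infty$ is sufficient for every pair in that class. Theorem~\ref{theo:iff} gives the criterion \eqref{eq:iff}, and Theorem~\ref{theo:crit} identifies the critical limit. The last two results concern matrices with a common mean and covariance structure. Some such restriction is needed, since different deformations cause decorrelation by themselves (compare \cite{CES}). We do not treat spectral edges or cusps.

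Universality of parametric level correlations was predicted by Simons and Altshuler \cite{SA}. For matrices that differ by an independent GOE increment, multi-time correlation functions were treated in \cite[Section 2.3.1]{LSY}. In Theorem~\ref{theo:crit} the difference need not be Gaussian, isotropic, or independent of either matrix. Decorrelation of \emph{eigenvectors} under random resampling was studied in \cite{BLZ,ZK}.

The proof in \cite{K} extracts independent Gaussian components and lets Dyson's Brownian motion relax. This is the source of both the entrywise condition and the factor $N^\epsilon$. We use instead the theorem of Bourgade and Huang \cite{BH} that loop equations characterize $\Sine$. We integrate by parts only in the part of $H^{(1)}$ that is uncorrelated with $H^{(2)}$. The resulting identities survive when the probability measure is reweighted by a local statistic of $H^{(2)}$. They are averages over the entries, weighted by the decorrelation, and they turn into the loop equations by a law of large numbers with error $(N\bar\alpha)^{-1/4}$. To avoid losing any power of $N$ in this step, we show that the eigenvectors in a small mesoscopic window are Haar distributed in their span, up to a small error in total variation.

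\subsection*{Notations and conventions}
We write $\langle Y\rangle=N^{-1}\Tr Y$ and $\|Y\|_\hs^2=\Tr YY^*$, and $\|\cdot\|_p$ is the $L^p$ norm of a random variable. The relations $\lesssim$ and $\sim$ hide $N$-independent constants. The exponent $c>0$ may change from line to line, and $\varepsilon>0$ is arbitrarily small. We write $X\prec Y$ or $X=\cO_\prec(Y)$ if $\mathbf P(|X|>N^\varepsilon Y)\le N^{-D}$ for all $\varepsilon,D>0$ and large $N$. We set $\beta=1$ in the real case, $\beta=2$ in the complex case, and $\sigma:=2/\beta-1$. The letter $\Gamma$ denotes a GOE/GUE matrix whose off-diagonal entries have variance one. Divided differences of a function $f$ are written $f[w_1,\dots,w_k]$.

\section{Set-up and main results}

\subsection{Model}
Let $(\Delta_e)_{e\in\mathcal E}$ be the standard real basis of the space $\mathrm{Sym}_\beta(N)$ of real symmetric or complex Hermitian matrices. For each $a\le b$ it contains the matrix with ones at $(a,b)$ and $(b,a)$. If $\beta=2$ and $a<b$, it also contains the matrix with $\ii$ and $-\ii$ at these places. We call $a,b$ the \emph{endpoints} of $e$. For $j=1,2$ let
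\begin{equation}\label{eq:model}
H^{(j)}=A^{(j)}+\Phi^{(j)}\big[W^{(j)}\big],\qquad W^{(j)}=N^{-1/2}\sum_{e}v^{(j)}_ex^{(j)}_e\Delta_e .
\end{equation}

\begin{assumption}\label{ass}
There are constants $c_0,C_0,C_p>0$ and $s_0>2$ with the following properties.

\noindent\emph{(i)} The deterministic matrices $A^{(j)}\in\mathrm{Sym}_\beta(N)$ have norm at most $C_0$. The deterministic numbers $v_e^{(j)}\in[c_0,C_0]$ depend on $e$ only through its endpoints.

\noindent\emph{(ii)} The real random pairs $(x_e^{(1)},x_e^{(2)})$, $e\in\mathcal E$, are independent. Each $x_e^{(j)}$ has mean zero and variance one, and $\|x_e^{(j)}\|_p\le C_p$ for all $p$.

\noindent\emph{(iii)} The linear operators $\Phi^{(j)}$ on $\mathrm{Sym}_\beta(N)$ satisfy $\langle Y\Phi^{(j)}[Y]\rangle\ge c_0\langle Y^2\rangle$. If $e$ has endpoints $a\le b$, then for all $k\le l$,
\[
\big|(\Phi^{(j)}[\Delta_e])_{kl}\big|\le C_0\big(1+(|a-k|+|b-l|)^{s_0}\big)^{-1}.
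\]
\end{assumption}

This is the model of \cite{K} in coordinates, without its decorrelation hypothesis. Deformed Wigner-type matrices correspond to $\Phi^{(j)}=\mathrm{id}$. Our main parameter is
\[
\bar\alpha:=\frac1{|\mathcal E|}\sum_e(1-|r_e|),\qquad r_e:=\E x_e^{(1)}x_e^{(2)} .
\]
Put $B_e^{(j)}:=v_e^{(j)}\Phi^{(j)}[\Delta_e]$. Dropping the index $j$, we have $H=A+N^{-1/2}\sum_ex_eB_e$. By (iii), there is a fixed $\mathsf k\in\ell^1(\Z^2)$ such that
\begin{equation}\label{eq:local}
B_e=C_e+C_e^*,\qquad |(C_e)_{kl}|\le \mathsf k(k-a,l-b).
\end{equation}
The lower bound in (iii) and the Schur test give
\begin{equation}\label{eq:frame}
\|B_e\|_\hs\sim1,\qquad \sum_e|\Tr B_eY|^2\sim\|Y\|_\hs^2\quad\text{for }Y\in\mathrm{Sym}_\beta(N).
\end{equation}
We call the pair \emph{matched} if $A^{(1)}=A^{(2)}$, $B^{(1)}_e=B^{(2)}_e$ and $r_e\ge0$ for all $e$. The laws of $x_e^{(1)}$ and $x_e^{(2)}$ may still differ. For matched pairs, $N\bar\alpha\sim\E\|H^{(1)}-H^{(2)}\|_\hs^2$.

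\subsection{Eigenvalue correlation functions}
For each of the two matrices and $\Im z>0$, let $M(z)$ be the solution with $\Im M>0$ of the matrix Dyson equation
\[
-M^{-1}=z-A+N^{-1}\sum_eB_eMB_e,
\]
and let $\rho(E):=\pi^{-1}\langle\Im M(E+\ii0)\rangle$. Throughout, $\kappa>0$ is fixed, and the possibly $N$-dependent energies $E^{(j)}$ satisfy $\rho^{(j)}(E^{(j)})\ge\kappa$. We rescale the eigenvalues $\lambda_i^{(j)}$ of $H^{(j)}$ and form the point processes
\[
\cX^{(j)}:=\sum_i\delta_{\mu_i^{(j)}},\qquad \mu_i^{(j)}:=N\pi\rho^{(j)}(E^{(j)})\big(\lambda_i^{(j)}-E^{(j)}\big).
\]
Accordingly, $\Sine$ has intensity $1/\pi$. Point processes converge in the vague topology. For $\varphi\in C_c^\infty(\R^{m+n})$ set
\[
D_{m,n}(\varphi):=(\E-\E^{\otimes})\sum\varphi\big(\mu^{(1)}_{i_1},\dots,\mu^{(1)}_{i_m},\mu^{(2)}_{j_1},\dots,\mu^{(2)}_{j_n}\big).
\]
Here the $i$'s are distinct, the $j$'s are distinct, and $\E^\otimes$ refers to the product of the two marginal laws. Up to a factor of order one, this is the integral of $\varphi$ against the rescaled difference $p^{(1,2)}_{m,n}-p_m^{(1)}p_n^{(2)}$ of correlation functions considered in \cite{K}. The local statistics are \emph{asymptotically independent} if $D_{m,n}(\varphi)\to0$ for all $m,n,\varphi$. In this notation, \cite[Theorem 2.4]{K} states that
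\begin{equation}\label{eq:K}
\min_e(1-|r_e|)\ge N^{-1+\epsilon}\quad\Longrightarrow\quad D_{m,n}(\varphi)=\cO(N^{-c}).
\end{equation}

\subsection{Main results}
Assumption~\ref{ass} is in force from now on.

\begin{theorem}[Independence]\label{theo:main}
If $N\bar\alpha\to\infty$, then $(\cX^{(1)},\cX^{(2)})$ converges in law to two independent $\Sine$ processes, and the local statistics are asymptotically independent. If $\bar\alpha\ge N^{-1+\epsilon}$, then $D_{m,n}(\varphi)=\cO(N^{-c})$ with $c=c(m,n,\epsilon)>0$.
\end{theorem}

We use \eqref{eq:K} only to obtain the rate in the last sentence.

\begin{theorem}[Exact criterion]\label{theo:iff}
For a matched pair, the local statistics are asymptotically independent if and only if \eqref{eq:iff} holds. When \eqref{eq:iff} fails, $D_{1,1}(\varphi)\not\to0$ for some $\varphi$. If $N\bar\alpha\to0$ and $E^{(1)}=E^{(2)}$, then $(\cX^{(1)},\cX^{(2)})$ converges to two identical copies of $\Sine$.
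\end{theorem}

To describe the critical regime, let $\cX=\sum_{i\in\Z}\delta_{\mu_i}$ be a $\Sine$ process. Let $\Gamma$ be an independent GOE/GUE matrix indexed by $\Z$. Denote by $\cX_{T,n}$ the eigenvalue process of the finite matrix
\[
\big(\mu_i\delta_{ij}+\sqrt T\,\Gamma_{ij}\big)_{|\mu_i|,|\mu_j|\le n}.
\]

\begin{theorem}[Critical regime]\label{theo:crit}
Consider a matched pair with $E^{(1)}=E^{(2)}=E$ and $\min_er_e\to1$. Suppose that
\begin{equation}\label{eq:T}
\E\Tr\Big[\big(\Im M(E+\ii0)\,(H^{(1)}-H^{(2)})\big)^2\Big]\to T\in(0,\infty).
\end{equation}
Then $\cX_T:=\lim_{n\to\infty}\cX_{T,n}$ exists in probability, and $(\cX^{(1)},\cX^{(2)})$ converges in law to $(\cX,\cX_T)$. All joint correlation measures converge as well.
\end{theorem}

The left side of \eqref{eq:T} is comparable to $N\bar\alpha$. The theorem applies in particular to two times of the GOE/GUE Ornstein--Uhlenbeck process. Hence $(\cX,\cX_T)$ is the two-time bulk limit of Dyson's Brownian motion. Without the condition $\min_er_e\to1$ we expect other limits: resampling one row and column, for instance, is a perturbation of rank two. Theorem~\ref{theo:iff} covers such pairs, but we do not identify their limits.

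\section{Proof of Theorem \ref{theo:main}}\label{sec:plan}

We first reduce to matrices with a small Gaussian component and describe their resolvents on the microscopic scale. We then state the law of large numbers and deduce independence. The rate is proved in Section~\ref{sec:rate}.

\subsection{Inputs}
Consider one matrix $H$ and its energy $E$. Let $R$ and $J$ be the Hermitian matrices with $M(E+\ii0)=R+\ii J$, and put $\varrho:=\langle J\rangle$ and $h:=\langle R\rangle/\varrho$. Define
\begin{gather*}
\cH:=N\varrho(H-E),\qquad \cG(w):=(\cH-w)^{-1},\qquad G(w):=N\varrho\,\cG(w),\\
s(w):=\Tr\cG(w)-h,\qquad f_e(w):=\Tr B_eG(w).
\end{gather*}
Thus $G(w)$ is the resolvent of $H$ at $E+w/(N\varrho)$. Let $\mu_i,\bm u_i$ be the eigenvalues and unit eigenvectors of $\cH$, and let $\Pi_K$ be its spectral projection on $[-K,K]$. Writing $\partial_e$ for the derivative in $H$ along $B_e$, we have
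\[
\partial_eG=-GB_eG,\qquad \partial_es=-\partial_wf_e,\qquad \|\cG(w)\|_\hs^2=\frac{\Im s(w)}{\Im w}.
\]
Moreover, $s[w_1,\dots,w_k]=\sum_i\prod_l(\mu_i-w_l)^{-1}$ for $k\ge2$.

By \eqref{eq:frame} the Dyson equation is flat. Hence $M$ is bounded and Lipschitz near $E$, and $J\gtrsim1$; see \cite[Propositions 3.5 and 4.7]{AEK}. The local law \cite[Proposition 3.1]{K}, which rests on \cite{EHR}, applies for $\Re z$ in the bulk and $\Im z\ge N^{-1+\varepsilon}$. It states that $(H-z)^{-1}-M(z)$ has normalized trace $\cO_\prec((N\Im z)^{-1})$ and entries $\cO_\prec((N\Im z)^{-1/2})$. Therefore
\begin{equation}\label{eq:ll}
|s(w)-\ii|\prec\frac1{\Im w},\qquad \max_{a,b}\big|(G(w)-R-\ii J)_{ab}\big|\prec\frac1{\sqrt{\Im w}}
\end{equation}
for $\Im w\ge N^\varepsilon$ and $|w|\le N^{1/3}$. By the usual monotonicity in $\Im w$, \eqref{eq:ll} implies
\begin{equation}\label{eq:crude}
|s(w)|+\max_{a,b}|G_{ab}(w)|\prec1+|\Im w|^{-1},\qquad |w|\le N^{1/3}/2 .
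\end{equation}

Unless specified otherwise, spectral parameters satisfy $|w|\le\Lambda$ and $|\Im w|\ge1/\Lambda$ for an arbitrary constant $\Lambda$. An \emph{observable} is a smooth function $F$ of finitely many values $s(w_k)$ such that $F$ and each of its derivatives grow at most polynomially. We treat $s(\bar w)=\overline{s(w)}$ as a separate variable and write $F_k,F_{kl}$ for the Wirtinger derivatives. All estimates extend to derivatives in the spectral parameters by Cauchy's formula. For polynomial observables, every step below loses at most a power of $\Lambda$, so $\Lambda$ may also be a small power of $N$. This matters only for rates of convergence.

Define
\[
q(w):=s(w)^2+1+\sigma s'(w),\qquad \cD_wF:=\frac2\beta\sum_ks[w,w_k,w_k]F_k,\qquad \cL_wF:=q(w)F+\cD_wF .
\]
The following is a special case of the convergence criterion in \cite[Section 1.1]{BH}.

\begin{theorem}[Bourgade--Huang]\label{theo:BH}
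Let $s=s_N$ be random functions of the form $\sum_i(\mu_i-w)^{-1}$ plus a real constant, with all moments finite. Suppose that $\E\cL_wF\to0$ for every monomial $F=\prod_ks(w_k)$, including $F=1$, locally uniformly in $w,w_k\in\C\setminus\R$. Then $\sum_i\delta_{\mu_i}$ converges in law to $\Sine$.
\end{theorem}

\subsection{Regular matrices}
We call a random matrix $H$, or its rescaling $\cH$, \emph{regular} if it satisfies \eqref{eq:ll} and
\begin{equation}\label{eq:reg}
\cH\overset{d}{=}\widehat\cH+\vartheta^{-1/2}\Gamma,\qquad \vartheta\sim N^{-9/10},
\end{equation}
with $\widehat\cH$ independent of $\Gamma$. The next lemma is proved in Appendix~\ref{app:red} by the moment matching method of \cite{TV,EYY}.

\begin{lemma}\label{lem:red}
\emph{(i)} In proving the main results we may assume the following. Let $x_e$ be linear combinations of $x_e^{(1)}$, $x_e^{(2)}$ and an independent standard Gaussian, with bounded coefficients and variance one. Then $A^{(j)}+N^{-1/2}\sum_ex_eB^{(j)}_e$ is regular at every bulk energy.

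\noindent\emph{(ii)} If $\cH$ is regular, $\Gamma$ is independent of it, and $0\le u\lesssim1$, then $\cH+\sqrt u\,\Gamma+uh$ is regular with the same $R$ and $J$.
\end{lemma}

Let $\bm g_i$ be independent centered Gaussian vectors with covariance $J$, real for $\beta=1$ and circular for $\beta=2$. We take them independent of the eigenvalues and set
\begin{equation}\label{eq:bG}
\bG(w):=R+s(w)J+\sum_i\frac{\bm g_i\bm g_i^*-J}{\mu_i-w}.
\end{equation}

\begin{proposition}\label{prop:reg}
Every regular matrix has the following properties.

\noindent\emph{(i)} $\E\cL_wF=\cO(N^{-c})$ for every observable $F$. In particular, $\sum_i\delta_{\mu_i}$ converges to $\Sine$.

\noindent\emph{(ii)} Let $L\le N^{1/100}$. Replace the eigenvectors with $|\mu_i|\le L$ by a uniformly random orthonormal basis of their span. This changes the law of $\cH$ by $\cO(N^{-c})$ in total variation.

\noindent\emph{(iii)} For every index set $S$ of bounded size there is a coupling such that $\|G_{ab}(w)-\bG_{ab}(w)\|_p\lesssim N^{-c(p)}$ for all $a,b\in S$ and all $p$.

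\noindent\emph{(iv)} For large $N$, with constants independent of $\Lambda$ and of the fixed number $K\ge1$,
\begin{gather}
\|s(w)\|_p+\max_{a,b}\|G_{ab}(w)\|_p\lesssim_p 1+|\Im w|^{-1},\label{eq:mom}\\
\|s(\ii K)-\ii\|_2\lesssim K^{-1/2},\qquad \Big\|\sum_{|\mu_i|>K}\mu_i^{-2}\Big\|_p\lesssim_p K^{-1}.\label{eq:tail}
\end{gather}
\end{proposition}

The proof is in Section~\ref{sec:GD}. Part (ii) is a rigorous form of a heuristic that goes back to Deutsch \cite{D}. Gaussian limits for eigenvectors, as in (iii), were obtained by other methods in \cite{BY,MY,O}. The idea of deriving sharp moment bounds from loop equations is taken from \cite{BMP}.

\subsection{Weighted loop equations}
Consider two regular matrices
\[
H=A+N^{-1/2}\sum_ex_eB_e,\qquad \wt H=\wt A+N^{-1/2}\sum_e\wt x_e\wt B_e,
\]
and further real random variables $\xi_e$. A tilde marks all objects attached to $\wt H$. We assume that the triples $(x_e,\wt x_e,\xi_e)$ are centered and independent. The pair $(A,\wt A)$ may now be random, provided it is independent of the triples. We also assume that $x_e,\wt x_e$ have bounded moments and that $\|\xi_e\|_4\le N^C$. Put
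\[
\nu^2:=N\sum_e\E\xi_e^2,\qquad \omega:=\sum_e\big(|\E\xi_ex_e|+|\E\xi_e\wt x_e|\big),\qquad \nabla^{(k)}_e:=\E\big[\xi_e(x_e\partial_e+\wt x_e\wt\partial_e)^k\big].
\]
The last object is a differential operator with deterministic coefficients. When only one matrix is involved we take $\wt x_e=0$.

A function is \emph{admissible} if it is a bounded linear combination of products of observables and of traces $\Tr(B_{e_1}G(w_1)\cdots B_{e_k}G(w_k))$, with a bounded number of factors. Any factor may carry a tilde, and $w$-derivatives are allowed. This class is closed under $\partial_e$ and $\wt\partial_e$. By \eqref{eq:local} and \eqref{eq:mom}, its members are bounded in every $L^p$. The following cumulant expansion is proved in Appendix~\ref{app:exp}.

\begin{lemma}\label{lem:exp}
For admissible $\phi_e$ and $\phi_{ee'}$,
\begin{align}
\E\sum_e\sqrt N\xi_e\phi_e&=\E\sum_e\nabla_e^{(1)}\phi_e+\frac1{2\sqrt N}\E\sum_e\nabla^{(2)}_e\phi_e+\cO(\nu N^{-1/2}),\label{eq:exp1}\\
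\E\sum_{e,e'}N\xi_e\xi_{e'}\phi_{ee'}&=\E\sum_{e,e'}\nabla^{(1)}_e\nabla^{(1)}_{e'}\phi_{ee'}+\cO(\nu\omega+\nu^2+N^{-1}).\label{eq:exp2}
\end{align}
The second term on the right of \eqref{eq:exp1} is $\cO(\nu)$. For large $N$, the constants depend only on $L^p$ bounds for $x_e,\wt x_e$, the functions $\phi$, and finitely many of their derivatives.
\end{lemma}

\begin{proposition}[Law of large numbers]\label{prop:lln}
Suppose that the numbers $p_e:=\E\xi_ex_e$ are non-negative and sum to one. Suppose also that $N\max_ep_e\le\delta$ and $\nu^2\le\delta$ for some $\delta\le1$. Put $d:=\sum_ep_e\Tr[(B_eJ)^2]$, so that $d\sim1$. There is an affine function $P(w)$ of $s(w)$, with bounded real deterministic coefficients, such that
\begin{align}
\sum_ep_e\Tr\big[(B_eG(w))^2\big]&=P(w)+d\,q(w),\label{eq:lln1}\\
\sum_ep_ef_e(w)f_e(w')&=\frac{2d}\beta\,s[w,w'],\label{eq:lln2}\\
X(w):=\sqrt N\sum_e\xi_ef_e(w)&=-P(w),\label{eq:lln3}
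\end{align}
each up to an error of $L^2$ norm $\cO(\delta^{1/4}+N^{-c})$.
\end{proposition}

This is proved in Section~\ref{sec:lln}. Let $F$ be an observable of $H$ and $\Psi$ an observable of $\wt H$. Apply \eqref{eq:exp1} to $\phi_e=f_e(w)F\Psi$. By \eqref{eq:lln3}, the left side is $-\E[PF\Psi]$ up to the stated error. By \eqref{eq:lln1} and \eqref{eq:lln2}, the derivatives $\partial_e$ contribute $-\E[(PF+d\,\cL_wF)\Psi]$. The terms with $P$ cancel, and we obtain
\begin{equation}\label{eq:key}
d\,\E[\Psi\,\cL_wF]=\sum_e\E[\xi_e\wt x_e]\,\E\big[f_e(w)F\,\wt\partial_e\Psi\big]+\cO(\delta^{1/4}+N^{-c}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{theo:main}, without the rate]
Take $H=H^{(1)}$, $\wt H=H^{(2)}$ and
\[
\xi_e:=\frac{x_e^{(1)}-r_ex_e^{(2)}}{\Sigma},\qquad \Sigma:=\sum_e(1-r_e^2)\sim N^2\bar\alpha .
\]
Then $p_e=(1-r_e^2)/\Sigma$, $\nu^2=N/\Sigma$ and $\E\xi_e\wt x_e=0$. So \eqref{eq:key}, with $\delta=N/\Sigma$, gives
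\[
|\E[\Psi\,\cL_wF]|\lesssim(N\bar\alpha)^{-1/4}+N^{-c}\to0 .
\]
If $1\le\Psi\le2$, Theorem~\ref{theo:BH} shows that $\cX^{(1)}$ converges to $\Sine$ under the measure $\Psi\,\dif\mathbf P/\E\Psi$. By linearity,
\[
\E[\phi(\cX^{(1)})\Psi]-\E[\phi(\Sine)]\,\E\Psi\to0
\]
for every bounded continuous $\phi$ and every bounded observable $\Psi$.

Any $\varphi\in C_c^\infty(\R)$ can be approximated by a finite combination of the functions $\Im(\mu-w)^{-1}$, with an error that is an arbitrarily small multiple of $(1+\mu^2)^{-1}$. Since $\Im \wt s(\ii)$ is tight, the last limit extends to bounded smooth functions $\Psi$ of linear statistics of $\cX^{(2)}$. The process $\cX^{(2)}$ converges to $\Sine$ by Proposition~\ref{prop:reg}(i), so the joint convergence follows. The number of points in a fixed compact set is $\cO(\Im s(\ii))$, which is bounded in every $L^p$. Hence the correlation measures converge too, and $D_{m,n}(\varphi)\to0$.
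\end{proof}

\section{Gaussian divisible matrices: proof of Proposition \ref{prop:reg}}\label{sec:GD}

We realize \eqref{eq:reg} as an identity and set
\[
V:=\vartheta^{1/2}\Gamma+2h,\qquad k(w):=\Tr V\cG(w)-1-h^2 .
\]
We use the scales $\ell:=N^{1/200}$, $K_1:=N^{1/5}$ and $K_2:=N^{3/10}$. The matrix $V$ has norm $\cO_\prec(N^{1/20})$, but its compression to the eigenvectors near $E$ is small.

\begin{lemma}\label{lem:V}
For $y:=|\Im w|\ge\ell/2$ and $|w|\le N^{1/3}/2$ we have $\|k(w)\|_2\lesssim N^\varepsilon/y$. Moreover,
\begin{equation}\label{eq:V}
\E\|\Pi_{K_1}V\Pi_{K_1}\|_\hs^2\lesssim N^{-1/10+\varepsilon}.
\end{equation}
\end{lemma}

\begin{proof}
Recall that $\E\Tr(\Gamma Y\Gamma Y')=\Tr Y\Tr Y'+\sigma\Tr Y^{\mathsf t}Y'$. It follows that
\begin{equation}\label{eq:div}
k+q=\vartheta^{1/2}\Tr\Gamma\cG+(\Tr\cG)^2+\sigma\Tr\cG^2
\end{equation}
has the form $\sum_n(\gamma_nv_n-\partial_{\gamma_n}v_n)$. Here the $\gamma_n$ are the standard Gaussian coordinates of $\Gamma$, and $\sum_n\gamma_nv_n=\vartheta^{1/2}\Tr\Gamma\cG$. Integrating by parts twice bounds the second moment of such a sum by $\E\sum_n|v_n|^2+\E\sum_{n,n'}|\partial_{\gamma_n}v_{n'}|^2$. Thus
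\[
\E|k+q|^2\lesssim\vartheta\,\E\|\cG\|_\hs^2+\E\|\cG\|_\hs^4\lesssim N^\varepsilon y^{-2}.
\]
Since $q\prec1/y$ by \eqref{eq:ll}, the first claim follows.

Let $\phi(w,w'):=\E\Tr V\cG(w)V\cG(w')$. Integration by parts in the first $V$ gives
\begin{align*}
\phi(w,w')={}&\vartheta\,\E\big[\Tr\cG(w)\Tr\cG(w')+\sigma s[w,w']\big]-\E\big[(s(w)+s(w'))\,k[w,w']\big]\\
&-\sigma\,\E\big[k[w,w,w']+k[w,w',w']\big].
\end{align*}
Let $K_1\le y\le|w|\le3K_2$. By the first claim and Cauchy's formula, a divided difference of $k$ with $n$ arguments from $\{w,\bar w\}$ has $L^2$ norm $\cO(N^\varepsilon y^{-n})$. Also $s(w)+s(\bar w)\prec1/y$. Therefore
\begin{equation}\label{eq:phi}
|\phi(w,\bar w)|\lesssim N^\varepsilon(\vartheta+y^{-3}),\qquad |\phi(w,w)|\lesssim N^\varepsilon(\vartheta+y^{-2}).
\end{equation}

The second bound improves on averaging over $\Re w$. Let $\chi(u):=1-u^2/K_2^2$ and $w=u+\ii K_1$. By the spectral theorem,
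\[
\frac{\E\|\Pi_{K_1}V\Pi_{K_1}\|_\hs^2}{K_1}\lesssim\int_{-K_2}^{K_2}\chi(u)\,\E\Tr\big[(V\Im\cG(w))^2\big]\dif u=\frac12\Re\int_{-K_2}^{K_2}\chi(u)\big(\phi(w,\bar w)-\phi(w,w)\big)\dif u .
\]
The term $\phi(w,\bar w)$ contributes $\cO(N^\varepsilon K_2(\vartheta+K_1^{-3}))$. The function $\chi(w-\ii K_1)\phi(w,w)$ is holomorphic, so we move its contour to the other three sides of a rectangle of height $K_2$. On the vertical sides $|\chi|\lesssim y/K_2$. By \eqref{eq:phi}, this term contributes $\cO(N^\varepsilon(K_2\vartheta+K_2^{-1}))$. The chosen scales now give \eqref{eq:V}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reg}]
\underline{Part (i).} We have
\[
k(w)-k(\ii\ell)=\sum_i\langle\bm u_i,V\bm u_i\rangle\Big(\frac1{\mu_i-w}-\frac1{\mu_i-\ii\ell}\Big).
\]
The terms with $|\mu_i|\le K_1$ sum to $\cO_\prec(\|\Pi_{K_1}V\Pi_{K_1}\|_\hs)$ by Cauchy--Schwarz and \eqref{eq:crude}. The others sum to $\cO(\|V\|\,\ell\,\Im s(\ii K_1)/K_1)=\cO_\prec(N^{-1/10})$. Lemma~\ref{lem:V} thus gives $\|k(w)\|_2\lesssim N^{-c}$. Gaussian integration by parts in \eqref{eq:div} gives $\E[(k+q)F]=-\E\cD_wF$. Hence $\E\cL_wF=-\E[k(w)F]=\cO(N^{-c})$.

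\underline{Part (ii).} Given $\widehat\cH$, the density of $\cH$ is proportional to $\exp(-\frac{\beta\vartheta}4\Tr(\cH-\widehat\cH)^2)$. Let $I:=\{i:|\mu_i|\le L\}$, and give the eigenvectors independent uniform signs or phases. Condition on $\widehat\cH$, on all eigenvalues, and on $(\bm u_i)_{i\notin I}$. With respect to Haar measure, the basis $(\bm u_i)_{i\in I}$ then has density proportional to
\[
\exp\Big(\frac\beta2\sum_{i\in I}\mu_i\langle\bm u_i,\Theta\bm u_i\rangle\Big),\qquad \Theta:=\Pi_L(\vartheta\widehat\cH-2h)\Pi_L=\Pi_L(\vartheta\cH-V)\Pi_L .
\]
The first formula for $\Theta$ shows that it is fixed by the conditioning. By the second formula, \eqref{eq:V} and Markov's inequality, $\|\Theta\|\le N^{-1/30}$ with probability $1-\cO(N^{-c})$. Also $|I|\prec N^{1/100}$. On the resulting event the exponent is $\cO(N^{1/50-1/30+\varepsilon})$, uniformly in the basis. This proves (ii).

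\underline{Part (iii).} Take $L=\ell^2$ and $n=|I|$. Compare the indicator of $[-L,L]$ with its Poisson smoothing on scale $\ell$. By \eqref{eq:ll},
\[
N\varrho\,(\Pi_L)_{ab}=\frac1\pi\int_{-L}^L(\Im G(u+\ii\ell))_{ab}\,\dif u+\cO_\prec(\ell)=\frac{2L}\pi\big(J_{ab}+\cO_\prec(\ell^{-1/2})\big).
\]
In the same way $n=2L/\pi+\cO_\prec(\ell)$.

Let $Y$ be the $n\times|S|$ matrix with entries $\sqrt{N\varrho}\,\overline{u_i(a)}$, so that $Y^*Y=N\varrho\,\Pi_L|_S$. After the resampling in (ii), it has the conditional law of $Y_0(Y_0^*Y_0)^{-1/2}(Y^*Y)^{1/2}$, where $Y_0$ is an independent standard Gaussian matrix. Since $Y_0^*Y_0=n(1+\cO_\prec(n^{-1/2}))$, this matrix equals $Y_0(J|_S)^{1/2}+\cO_\prec(\ell^{-1/2})$ entrywise. The resampling keeps the eigenvalues, so we may couple conditionally on them. With probability $1-\cO(N^{-c})$ we then have
\begin{equation}\label{eq:couple}
\big|\sqrt{N\varrho}\,u_i(a)-g_i(a)\big|\le N^{-c},\qquad i\in I,\ a\in S.
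\end{equation}
Now write
\[
G(w)-\bG(w)=G(\ii\ell)-\bG(\ii\ell)+\sum_i(N\varrho\,\bm u_i\bm u_i^*-\bm g_i\bm g_i^*)\Big(\frac1{\mu_i-w}-\frac1{\mu_i-\ii\ell}\Big).
\]
Given the eigenvalues, an entry of the sum in \eqref{eq:bG} has $L^p$ norm $\cO(\|\cG(w)\|_\hs)$. Together with \eqref{eq:ll}, this shows that $G(\ii\ell)-\bG(\ii\ell)$ has entries $\cO_\prec(\ell^{-1/2})$. The terms $i\notin I$ contribute $\cO_\prec(\ell/L)$, by \eqref{eq:ll} at $\ii L$. By \eqref{eq:crude}, each unit interval in $[-L,L]$ contains $\cO_\prec(1)$ eigenvalues. So the terms $i\in I$ contribute $\cO_\prec(N^{-c})$ on the event \eqref{eq:couple}. On its complement we use H\"older's inequality and the bounds $G_{ab},\bG_{ab}\prec1$.

\underline{Part (iv).} Let $y=|\Im w|$. Then $|s'|\le|s|/y$, and $|s[w,v,v]|\le|s|/y^2$ for $v\in\{w,\bar w\}$. Part (i) with $F=s(w)^{p-2}s(\bar w)^p$ gives
\[
\E|s|^{2p}\lesssim_p(1+y^{-2})\,\E|s|^{2p-2}+y^{-1}\E|s|^{2p-1}+o(1).
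\]
Young's inequality yields \eqref{eq:mom} for $s$. The bound for $G$ follows from (iii) and the conditional $L^p$ bound used there. Part (i) with $F=s(\bar w)^2+1$ and $w=\ii K$ now gives $\E|s^2+1|^2\lesssim1/K$. Since $|s+\ii|\ge1$, this proves the first bound in \eqref{eq:tail}. The second follows from $\sum_{|\mu_i|>K}\mu_i^{-2}\le2\Im s(\ii K)/K$.
\end{proof}

\section{Averaging over the entries: proof of Proposition \ref{prop:lln}}\label{sec:lln}

For typical $e,e'$, the four endpoints behave as if they belonged to separate copies of $\C^N$. To make this precise we introduce a \emph{decoupled model} on $\C^N\otimes\C^4$. Define $\bG$ by \eqref{eq:bG} with $R\otimes1$ and $J\otimes1$ in place of $R$ and $J$, keeping $\mu_i$ and $s$. With $C_e$ from \eqref{eq:local}, replace $B_e$ and $B_{e'}$ by
\[
B:=C_e\otimes\bm e_1\bm e_2^*+C_e^*\otimes\bm e_2\bm e_1^*,\qquad B':=C_{e'}\otimes\bm e_3\bm e_4^*+C_{e'}^*\otimes\bm e_4\bm e_3^* .
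\]

\begin{lemma}\label{lem:dec}
Let $|p_e|\le\delta/N$ and $\sum_e|p_e|\lesssim1$. Let $\phi_{ee'}$ be an admissible function of $H$ alone, in which only $B_e$ and $B_{e'}$ occur. Let $\phi^\circ_{ee'}$ be the same expression in the decoupled model. Then
\[
\sum_{e,e'}|p_ep_{e'}|\,|\E\phi_{ee'}-\E\phi^\circ_{ee'}|\lesssim\sqrt\delta+N^{-c}.
\]
If $\phi_{ee'}$ is odd in $B_e$, then $\E\phi^\circ_{ee'}=0$.
\end{lemma}

\begin{proof}
Expand the traces using \eqref{eq:local}. This gives a summable combination of monomials in the entries of $G$. Each index is one of the endpoints $a,b,a',b'$ plus a shift. In each monomial replace $G$ by $\bG$, using Proposition~\ref{prop:reg}(iii), and apply Wick's formula given the eigenvalues. Every resulting term is a product of entries of $R$ and $J$ that pairs up the indices. The summands in \eqref{eq:bG} are centered, so no label $i$ occurs only once. The coefficient is therefore an observable times divided differences of $s$, and it has bounded expectation.

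The terms that only pair indices attached to the same one of the four endpoints add up to $\E\phi^\circ_{ee'}$. Every other term contains an entry of some $Y\in\{R,J\}$ that links two different endpoints. For fixed shifts $k,l$,
\[
\sum_e|p_e||Y_{a+k,b+l}|^2\lesssim\frac\delta N\|Y\|_\hs^2\lesssim\delta,\qquad \sum_e|p_e||Y_{a+k,a'+l}|^2\lesssim\delta\|Y\|^2\lesssim\delta,
\]
and the remaining links are handled in the same way. Cauchy--Schwarz proves the first claim. For the second, changing the sign of the first copy of $\C^N$ preserves the law of $\bG$, fixes $B'$, and sends $B$ to $-B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lln}]
We compute in the decoupled model and write $\E_g$ for the expectation given the eigenvalues. Put
\[
d_{0,e}:=\Tr BRBR,\qquad d_{1,e}:=\Tr BRBJ,\qquad d_e:=\Tr BJBJ .
\]
These numbers are real and bounded. Let $d_0,d_1$ be the $p$-averages of the first two. By the link estimate above, $\sum_ep_ed_e=d+\cO(\sqrt\delta)$, so we may identify these two numbers. We set
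\[
P:=d_0-d+2d_1s,\qquad Q:=P+d\,q .
\]
The families $b_{ij}:=\bm g_i^*B\bm g_j$ and $b'_{ij}:=\bm g_i^*B'\bm g_j$ are centered and independent of each other. By Wick's formula,
\begin{equation}\label{eq:wick}
\E\, b_{ij}b_{kl}=d_e(\delta_{il}\delta_{jk}+\sigma\delta_{ik}\delta_{jl}).
\end{equation}
With $z_i:=(\mu_i-w)^{-1}$ we have $\Tr B\bG=\sum_iz_ib_{ii}$. Hence
\begin{align*}
\E_g\Tr\big[(B\bG)^2\big]&=d_{0,e}+2d_{1,e}s+d_e(s^2+\sigma s')=:Q_e,\\
\E_g\Tr B\bG(w)\Tr B\bG(w')&=\tfrac2\beta\, d_e\,s[w,w'].
\end{align*}
Traces containing only $B$ are conditionally independent of traces containing only $B'$. Expanding the squared errors in \eqref{eq:lln1} and \eqref{eq:lln2} and applying Lemma~\ref{lem:dec} therefore proves these two relations.

We turn to \eqref{eq:lln3}, and write $\approx$ for equality up to $\cO(\sqrt\delta+N^{-c})$. By \eqref{eq:exp1}, Lemma~\ref{lem:dec} and Proposition~\ref{prop:reg}(i),
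\begin{equation}\label{eq:XP}
\E X\bar P\approx-\E[Q\bar P+d\,\cD_w\bar P]=-\E|P|^2-d\,\E\cL_w\bar P\approx-\E|P|^2 .
\end{equation}
By \eqref{eq:exp2}, $\E|X|^2\approx\sum_{e,e'}p_ep_{e'}\E\,\partial_e\partial_{e'}(f_e\bar f_{e'})$. In the decoupled model this derivative is
\[
\Tr\big[(B\bG)^2\big]\overline{\Tr\big[(B'\bG)^2\big]}+|\Tr B\bG B'\bG|^2+2\Tr(B\bG B\bG B'\bG)\,\overline{\Tr B'\bG}+2\,\overline{\Tr(B'\bG B'\bG B\bG)}\,\Tr B\bG .
\]
The first term has conditional mean $Q_e\bar Q_{e'}$. For the second we use $\Tr B\bG B'\bG=\sum_{i,j}z_iz_jb_{ij}b'_{ji}$. By \eqref{eq:wick}, its conditional mean is $d_ed_{e'}U$, where
\[
U:=\tfrac2\beta\big(s[w,\bar w]^2+\sigma s[w,w,\bar w,\bar w]\big).
\]
In the third term we first average over $b'$. Its conditional mean is
\[
\frac{4d_{e'}}\beta\sum_iz_i^2\bar z_i\,\E_g\,\bm g_i^*B\bG B\bm g_i=\frac{4d_{e'}}\beta\sum_iz_i^2\bar z_i\,(d_{1,e}+d_es+\sigma d_ez_i)=d_{e'}\cD_{\bar w}Q_e .
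\]
The fourth term is its conjugate with $e$ and $e'$ exchanged. Altogether,
\begin{align*}
\E|X|^2&\approx\E\big[|Q|^2+d\,\cD_{\bar w}Q+d\,\cD_w\bar Q+d^2U\big]\\
&=\E|P|^2+d\,\E\cL_{\bar w}Q+d\,\E\cL_w\bar P+d^2\,\E[\cD_wq(\bar w)+U].
\end{align*}
We now use the elementary identities
\[
(s^2)[w,v,v]=2s(v)s[w,v,v]+s[w,v]^2,\qquad (s')[w,v,v]=2s[w,v,v,v]+s[w,w,v,v].
\]
They show that $\cD_wq(\bar w)+U=\frac2\beta q[w,\bar w,\bar w]$. Since $q(v)=\cL_v1$, Proposition~\ref{prop:reg}(i) gives $\E|X|^2\approx\E|P|^2$. Together with \eqref{eq:XP}, this yields $\E|X+P|^2\approx0$.
\end{proof}

\section{The exact criterion: proof of Theorem \ref{theo:iff}}\label{sec:iff}

We interpolate between the two matrices as follows. Put $y_e:=(x_e^{(1)}-r_ex_e^{(2)})/\sqrt{1-r_e^2}$, with $y_e:=0$ if $|r_e|=1$. For $|r_e|\le|r|\le1$ define
\begin{equation}\label{eq:interp}
x_e[r]:=r\,x_e^{(2)}+\sqrt{1-r^2}\,y_e .
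\end{equation}
This is a combination of $x_e^{(1)},x_e^{(2)}$ with variance one and coefficients at most $2$ in modulus, so Lemma~\ref{lem:red}(i) applies. Note that $x_e[r_e]=x_e^{(1)}$ and $x_e[1]=x_e^{(2)}$.

In this section the pair is matched. By Theorem~\ref{theo:main} and passage to subsequences, we may assume that $N\bar\alpha\lesssim1$ and that $N(E^{(1)}-E^{(2)})$ has a finite or infinite limit.

\subsection{Nearby energies}
Suppose that the limit is finite and that $D_{1,1}(\varphi)\to0$ for all $\varphi$. Rescaling both matrices at $E^{(1)}$ changes $\cX^{(2)}$ by a convergent affine map. We may therefore assume $E^{(1)}=E^{(2)}$. For fixed $K\ge2$ let
\[
\varphi_K(\mu):=\frac12\log\frac{\mu^2+K^2}{\mu^2+1},\qquad\text{so that}\qquad \widehat\varphi_K(k)=\pi\,\frac{\ee^{-|k|}-\ee^{-K|k|}}{|k|}.
\]
The explicit form factors of the GOE and GUE \cite{M} give
\begin{equation}\label{eq:var}
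\Var_{\Sine}\sum_i\varphi(\mu_i)\sim\int|\widehat\varphi(k)|^2\min(|k|,1)\,\dif k .
\end{equation}
Since $\varphi_K(\mu)=\cO(K^2\mu^{-2})$, \eqref{eq:tail} lets us approximate $\varphi_K$ by compactly supported functions. Our assumption on $D_{1,1}$ then implies
\begin{equation}\label{eq:logK}
\lim_{N\to\infty}\Var\big[\Tr\varphi_K(\cH^{(1)})-\Tr\varphi_K(\cH^{(2)})\big]=2\Var_{\Sine}\sum_i\varphi_K(\mu_i)\gtrsim\log K .
\end{equation}

On the other hand, write $r_e=\cos\psi_e$ with $\psi_e\in[0,\pi/2]$. Let $H_\theta$ have the coordinates $x_e=x_e[\cos\theta\psi_e]$, for $\theta\in[0,1]$. Then $\E\dot x_ex_e=0$ and $\E\dot x_e^2=\psi_e^2\sim1-r_e$. With $\xi_e:=\dot x_e/N$,
\[
\partial_\theta\Tr\varphi_K(\cH_\theta)=\sqrt N\sum_e\xi_e\,\Re\big(f_e(\ii K)-f_e(\ii)\big).
\]
Here $\omega=0$ and $\nu^2\sim N\bar\alpha$. By \eqref{eq:exp2} and \eqref{eq:mom}, the second moment of this derivative is $\cO(N\bar\alpha)+o(1)$, with a constant independent of $K$. Integrating over $\theta$ contradicts \eqref{eq:logK} for large $K$.

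The same computation for $\partial_\theta s(w)$ gives $\E|s^{(1)}(w)-s^{(2)}(w)|^2\lesssim N\bar\alpha+o(1)$. This proves the last assertion of the theorem.

\subsection{Distant energies}
We first show that an eigenvector of one matrix is essentially spanned by boundedly many eigenvectors of the other. The extra Gaussian term in the next lemma is needed in Section~\ref{sec:crit}.

\begin{lemma}\label{lem:overlap}
Consider a matched pair with $N\bar\alpha\lesssim1$, and rescale all matrices at one bulk energy. Let $\wt\cH=\cH^{(2)}$. Let $\cH$ be obtained by adding $\sqrt u\,\Gamma+uh$ to the rescaled matrix with coordinates $x_e[r'_e]$. Here $r_e'\in[r_e,1]$, $0\le u\lesssim1$, and $\Gamma$ is independent of the coordinates. Then, uniformly in $K\ge1$,
\[
\limsup_{N\to\infty}\E\|(1-\Pi_K)\wt\cG(w)\|_\hs^2\lesssim K^{-1}.
\]
The same holds with $\cH$ and $\wt\cH$ exchanged.
\end{lemma}

\begin{proof}
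It suffices to treat $w=\ii$. With $Y:=H-\wt H$ we have
\begin{equation}\label{eq:overlap}
\E\Tr\big[\Im G(\ii K)\,Y\,\Im\wt G(\ii)\,Y\big]=\E\sum_{i,j}\frac{K(\mu_i-\wt\mu_j)^2}{(\mu_i^2+K^2)(\wt\mu_j^2+1)}\,|\langle\bm u_i,\wt{\bm u}_j\rangle|^2 .
\end{equation}
The left side is the square of a seminorm of $Y$, so we bound the three parts of $Y$ separately. For the part $N^{-1/2}\sum_e(x_e-\wt x_e)B_e$, apply \eqref{eq:exp2} with $\xi_e=(x_e-\wt x_e)/N$. Then $\nu^2+\omega\lesssim N\bar\alpha$. For the Gaussian part, apply \eqref{eq:exp2} to its own coordinates in the basis $\Delta_e$. These have variance $\cO(1/N)$, so again $\nu^2+\omega\lesssim1$. The scalar part contributes $\cO(\E\Im\wt s(\ii))$. By \eqref{eq:mom}, the quantity \eqref{eq:overlap} is thus $\cO(1)$, uniformly in $K$.

For $|\mu_i|>K\ge2|\wt\mu_j|$, the fraction in \eqref{eq:overlap} is at least $K/(8(\wt\mu_j^2+1))$. This bounds the contribution of $|\wt\mu_j|\le K/2$ to the claim. The other $j$ contribute $\cO(1/K)$ by \eqref{eq:tail}. The argument is symmetric in the two matrices.
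\end{proof}

Now let $N|E^{(1)}-E^{(2)}|\to\infty$. Apply \eqref{eq:key} to $H=H^{(1)}$ and $\wt H=H^{(2)}$, each at its own energy, with $\xi_e=x_e^{(1)}/|\mathcal E|$ and $\delta\sim1/N$. As in Section~\ref{sec:plan}, independence follows once the sum in \eqref{eq:key} tends to zero. Define
\[
\mathcal C(Y,Y'):=\sum_er_e\Tr B_eY\,\Tr B_eY' .
\]
By \eqref{eq:frame}, $|\mathcal C(Y,Y')|\lesssim\|Y\|_\hs\|Y'\|_\hs$. So $\mathcal C(\cG(w),\wt\cG(w')^2)$ is bounded in every $L^p$, and it suffices to show that it tends to zero in probability.

Let $I'$ index the eigenvalues of $H^{(1)}$ within $K/(N\wt\varrho)$ of $E^{(2)}$, and let $\Pi'$ be the corresponding projection. We replace $\cG$ by $\Pi_K\cG$ and $\wt\cG^2$ by $\Pi'\wt\cG^2\Pi'$. By \eqref{eq:tail} and Lemma~\ref{lem:overlap} at $E^{(2)}$, this costs $\cO(K^{-1/2})$ in $L^1$. What remains is bounded by a constant times
\[
\sum_{|\mu_i|\le K}\ \sum_{k,l\in I'}|\langle\bm u_i,Y_{kl}\bm u_i\rangle|,\qquad Y_{kl}:=\sum_er_e\langle\bm u_l,B_e\bm u_k\rangle B_e .
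\]
The number of terms is tight, and $\|Y_{kl}\|_\hs\lesssim1$ by \eqref{eq:frame}.

Apply Proposition~\ref{prop:reg}(ii) with $L=\min(N^{1/100},N\varrho|E^{(1)}-E^{(2)}|/2)$. For large $N$ the resampling does not affect $Y_{kl}$. After it, each term has conditional second moment at most $\|Y_{kl}\|_\hs^2/\Tr\Pi_L$. Since $L\to\infty$ and $\cX^{(1)}$ converges to $\Sine$, we have $\Tr\Pi_L\to\infty$ in probability. Letting $N\to\infty$ and then $K\to\infty$ completes the proof of Theorem~\ref{theo:iff}.\qed

\section{Exchanging the noise: proof of Theorem \ref{theo:crit} and of the rate}\label{sec:crit}

We gradually remove the given decorrelation and insert Gaussian noise of the same effective strength. For rates $a_e\ge0$ define
\[
\mathcal K_a:=\sum_ea_e\big(N^{-1}\partial_e^2-N^{-1/2}x_e\partial_e\big),\qquad |a|:=\frac1N\sum_ea_e,\qquad T_a:=\frac2N\sum_ea_e\Tr\big[(B_eJ)^2\big].
\]
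We compare $\mathcal K_a$ with the operator
\[
\mathcal AF:=\frac12\sum_kq'(w_k)F_k+\frac1\beta\sum_{k,l}s[w_k,w_k,w_l,w_l]F_{kl}.
\]
By It\^o's formula, $\mathcal A$ is the exact generator of $\cH+\Gamma_u+uh$ on observables. Here $\Gamma_u$ is the matrix Brownian motion with $\Gamma_1\overset d=\Gamma$.

Suppose that the $x_e$ have variance one and that $\max_ea_e\le\delta|a|$ with $\delta\le1$. Apply Proposition~\ref{prop:lln} with $p_e=a_e/(N|a|)$ and $\xi_e=p_ex_e$. Since $\partial_e^2s=\partial_w\Tr[(B_eG)^2]$, the coefficient of $F_k$ in $\mathcal K_aF$ is approximately $|a|\,\partial_w(P+d\,q+X)$. By \eqref{eq:lln3}, this is approximately $|a|\,d\,q'$. The coefficient of $F_{kl}$ is given by \eqref{eq:lln2}. As $T_a=2|a|d$, we get
\begin{equation}\label{eq:gen}
\E[\Psi\,\mathcal K_aF]=T_a\,\E[\Psi\,\mathcal AF]+\cO\big(|a|(\delta^{1/4}+N^{-c})\big).
\end{equation}

Next let $r_e(\theta):=r_e\ee^{\theta a_e}$ and $x_e(\theta):=x_e[r_e(\theta)]$. Differentiating \eqref{eq:interp} gives
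\begin{equation}\label{eq:dot}
\dot x_e=a_ex_e-N\xi_e,\qquad \xi_e:=\frac{a_ey_e}{N\sqrt{1-r_e(\theta)^2}},\qquad \E\xi_ex_e=\frac{a_e}N,\qquad \E\xi_ex_e^{(2)}=0,
\end{equation}
where $\xi_e:=0$ if $a_e=0$. Below, $\Psi$ is an observable of $\wt H=H^{(2)}$.

\subsection{Comparison in the critical regime}
Take $a_e:=-\log r_e$. The assumptions of Theorem~\ref{theo:crit} give $T_a\to T$, $|a|\sim1$ and $\max_ea_e\to0$. Let $\cH_\theta$ be the rescaled matrix with coordinates $x_e(\theta)$, plus $\Gamma_{\theta T}+\theta Th$. Then
\[
\cH_0=\cH^{(1)},\qquad \cH_1=\cH^{(2)}+\Gamma_T+Th .
\]
By \eqref{eq:dot} and \eqref{eq:exp1},
\[
\partial_\theta\E[F(\cH_\theta)\Psi]=\E\big[\Psi\,(T\mathcal A-\mathcal K_a)F\big]-\frac1{2\sqrt N}\E\sum_e\nabla_e^{(2)}(\Psi\,\partial_eF)+\cO(\nu N^{-1/2}),
\]
where $\nu\lesssim(1-\theta)^{-1/2}$. The first term is $o(1)$ by \eqref{eq:gen}. The second is $\cO(\nu)$, which is integrable in $\theta$. We show that it tends to zero for each fixed $\theta<1$.

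Its coefficients $p_e=N^{-1/2}\E[\xi_ex_e^j\wt x_e^{2-j}]$ satisfy $\sum_ep_e^2\lesssim N^{-2}$. It suffices to prove, for any such real numbers, that
\begin{equation}\label{eq:third}
\sum_ep_e\,\E\big[\partial_e^kF\;\wt\partial_e^{\,3-k}\Psi\big]\to0,\qquad k=1,2,3.
\end{equation}
The terms with $|p_e|>N^{-3/2}$ have total weight $\cO(N^{-1/2})$, and we discard them. Lemma~\ref{lem:dec} then applies with $\delta=N^{-1/2}$. Since $\partial_e^3F$ is odd in $B_e$, it gives $\E|\sum_ep_e\partial_e^3F|^2\to0$. This settles $k=3$.

For $k=2$, the sum in \eqref{eq:third} equals
\[
-\sum_l\E\big[\Psi_l\Tr Y\wt\cG(w_l)^2\big],\qquad Y:=N\varrho\sum_ep_e(\partial_e^2F)B_e .
\]
By \eqref{eq:frame}, $\|Y\|_\hs$ is bounded in every $L^p$. For fixed $K$,
\[
\E\|\Pi_KY\Pi_K\|_\hs^2\lesssim_K\sum_{e,e'}p_ep_{e'}\,\E\Big[\partial_e^2F\;\overline{\partial_{e'}^2F}\;\Tr\big(\Im G(\ii)B_e\Im G(\ii)B_{e'}\big)\Big].
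\]
The summand is odd in $B_e$, so the right side tends to zero. By Lemma~\ref{lem:overlap}, replacing $Y$ by $\Pi_KY\Pi_K$ costs $\cO(K^{-1/2})$. This settles $k=2$. The case $k=1$ follows by exchanging the two matrices. We conclude that
\begin{equation}\label{eq:exchange}
\E\big[F(\cH^{(1)})\Psi\big]-\E\big[F(\cH^{(2)}+\sqrt T\,\Gamma+Th)\Psi\big]\to0
\end{equation}
for all observables $F$ and $\Psi$.

\subsection{Identification of the limit}
It remains to show that adding Gaussian noise acts continuously on the local spectrum. We do this through characteristic polynomials. For $\beta=2$, entire functions were used to construct infinite Dyson dynamics in \cite{KT}; see also \cite{AL}. For finitely supported $\bm z\in\C^\Z$ put
\[
Z\Big(\bm z,\sum_iz_i\Big):=\det\big(1+\sqrt T\diag(\bm z)\Gamma\big).
\]
The next lemma is proved in Appendix~\ref{app:det}.

\begin{lemma}\label{lem:det}
The map $Z$ extends continuously from $\ell^2(\Z)\times\C$ to the $L^2$ space of $\Gamma$. For finitely supported $\bm z$ and real $h$,
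\[
Z\Big(\bm z,\sum_iz_i-h\Big)=\ee^{-Th^2/2}\det\big(1+\diag(\bm z)(\sqrt T\,\Gamma+Th)\big).
\]
\end{lemma}

Write $\cH=\cH^{(2)}$ and $\cH^\sharp=\cH+\sqrt T\,\Gamma+Th$. By invariance of $\Gamma$ we may take $\cH$ diagonal. Label its eigenvalues increasingly so that $\mu_0<0\le\mu_1$. Put $z_i(w):=(\mu_i-w)^{-1}$, extended by zero to $i\in\Z$. Lemma~\ref{lem:det} gives
\[
Z_N(w):=Z(\bm z(w),s(w))=\ee^{-Th^2/2}\,\frac{\det(\cH^\sharp-w)}{\det(\cH-w)},\qquad s^\sharp=s-\frac{Z_N'}{Z_N}.
\]

Apply Proposition~\ref{prop:reg}(i) and \eqref{eq:tail} to $s(w)-s(\ii K)$, and let $K\to\infty$. It follows that $(\cX^{(2)},\bm z,s)$ converges in law, locally uniformly in $w$, with $\bm z(w)$ taking values in $\ell^2$. The limit consists of a $\Sine$ process, its sequence $\bm z_\infty$, and
\[
s_\infty(w)=\ii+\lim_{K\to\infty}\sum_i\Big(\frac1{\mu_i-w}-\frac1{\mu_i-\ii K}\Big)=\lim_{n\to\infty}\sum_{|\mu_i|\le n}\frac1{\mu_i-w}.
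\]
Both limits are in probability. For the second equality, note that by \eqref{eq:var} the symmetric sums converge in $L^2$. At $w=\ii K$ their limit has mean $\ii$ and variance $\cO(1/K)$.

Pass to a Skorokhod representation and condition on the eigenvalues. By Lemma~\ref{lem:det}, $Z_N(w)\to Z_\infty(w):=Z(\bm z_\infty(w),s_\infty(w))$ in $L^2$, locally uniformly in $w$. Since the $Z_N$ are holomorphic, they converge locally uniformly in probability. They have no zeros in the upper half-plane. By Hurwitz's theorem, $Z_\infty$ either has no zeros there or vanishes identically.

To exclude the second alternative, apply It\^o's formula to $\log\det(\cH+\Gamma_u+uh-\ii)$ for $u\le T$. Its drift is $h(s+h)-\frac12(s+h)^2-\frac\sigma2s'$, and its quadratic variation grows at rate $\cO(\Im s(\ii))$. By Lemma~\ref{lem:red}(ii) and \eqref{eq:mom}, $\log|Z_N(\ii)|$ is bounded in $L^1$. Hence $Z_\infty(\ii)\ne0$ almost surely.

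Thus $(s,s^\sharp)$ converges in law to $(s_\infty,s_\infty-Z_\infty'/Z_\infty)$. The truncations of $\bm z_\infty$ to $|\mu_i|\le n$, together with their sums, also converge to $(\bm z_\infty,s_\infty)$. So the Stieltjes transform of $\cX_{T,n}$ converges in probability to the same function $s_\infty-Z_\infty'/Z_\infty$. Locally uniform convergence of these transforms implies vague convergence of the point processes. Therefore $\cX_T$ exists, and by \eqref{eq:exchange} the pair $(\cX^{(2)},\cX^{(1)})$ converges to $(\cX,\cX_T)$. The hypotheses are symmetric in the two matrices, so their order is immaterial. The correlation measures converge by \eqref{eq:mom}. This proves Theorem~\ref{theo:crit}.\qed

\subsection{The rate in Theorem \ref{theo:main}}\label{sec:rate}
Now let the pair be arbitrary, with $\bar\alpha\ge N^{-1+\epsilon}$, and fix a small $\epsilon'>0$. Choose $a_e$ proportional to $1-r_e^2$, with $|a|=N^{\epsilon'}$. Then $\max_ea_e\lesssim N^{-\epsilon}|a|$, and $1-r_e(\theta)^2\ge(1-r_e^2)/2$ for $\theta\le1$. In \eqref{eq:dot} we therefore have $\nu^2\lesssim N^{2\epsilon'-\epsilon}$. Choose a constant rate $b\sim N^{\epsilon'-1}$ with $T_b=T_a$.

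Let $H_\theta$ be built from $A^{(1)}$, $B_e^{(1)}$ and the coordinates
\[
\widehat x_e(\theta):=\ee^{-b\theta}x_e(\theta)+\sqrt{1-\ee^{-2b\theta}}\,\gamma_e,
\]
where the $\gamma_e$ are independent standard Gaussians. The variable $\partial_\theta\widehat x_e-(a_e-b)\widehat x_e$ is the sum of $-N\ee^{-b\theta}\xi_e$ and a multiple of $\gamma_e$. It is uncorrelated with $x_e^{(2)}$. Its covariance with $\widehat x_e$ is $b-a_e$, because $\widehat x_e$ has constant variance. Use \eqref{eq:exp1} for $\xi_e$ and exact integration by parts for $\gamma_e$. For monomials $F$ and $\Psi$, \eqref{eq:gen} gives
\[
\partial_\theta\E[F\Psi]=\E\big[\Psi\,(\mathcal K_b-\mathcal K_a)F\big]+\cO(\Lambda^C\nu)=\cO\big(\Lambda^CN^{\epsilon'}(N^{-\epsilon/4}+N^{-c})\big).
\]
Here $C$ and $c$ depend only on the degrees of $F$ and $\Psi$. Choose $\epsilon'$ small and let $\Lambda$ be a small power of $N$. By the smoothing argument in Appendix~\ref{app:red}, $D_{m,n}(\varphi)$ changes by $\cO(N^{-c})$ between $\theta=0$ and $\theta=1$. At $\theta=1$ every correlation is at most $\ee^{-b}\le1-b/2$ in modulus. So \eqref{eq:K} applies and completes the proof.\qed

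\appendix
\section{Proofs of additional technical results}

\subsection{Reduction to regular matrices: proof of Lemma \ref{lem:red}}\label{app:red}
Let $t:=N^{-1/10}$. Replace $\bm x_e=(x_e^{(1)},x_e^{(2)})$ by
\[
(1-t)^{-1}\chi_e\bm x_e+\sqrt t\,\bm\gamma_e .
\]
Here $\chi_e$ is Bernoulli with mean $(1-t)^3$, the vector $\bm\gamma_e$ is centered Gaussian with the covariance of $\bm x_e$, and all these variables are independent. Joint moments up to order three are unchanged. Fourth moments change by $\cO(t)$.

Replace the pairs one at a time. All intermediate ensembles satisfy Assumption~\ref{ass}, and hence \eqref{eq:crude}, uniformly. By \eqref{eq:local} and a resolvent expansion, \eqref{eq:crude} persists when one coordinate is multiplied by a number in $[0,1]$. A Taylor expansion with fifth order remainder shows that $\E[F\Psi]$ changes in total by $\cO(N^\varepsilon(t+N^{-1/2}))$. This transfers limits of observables, including moments, to the original pair.

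To pass to $D_{m,n}$, remove the distinctness constraints by inclusion--exclusion. Convolving $\varphi\in C_c^\infty(\R^k)$ in each variable with the Poisson kernel of width $1/\Lambda$ changes it by $\cO(\Lambda^{-1}\prod_l(1+\mu_l^2)^{-1})$. After this smoothing, the sum over eigenvalues is an integral of $\varphi$ against a product of factors $\pi^{-1}\Im s^{(j)}(u_l+\ii/\Lambda)$. Taking $\Lambda$ to be a small power of $N$ shows that $D_{m,n}(\varphi)$ changes by $\cO(N^{-c})$.

After the replacement, each $x_e$ as in (i) has an independent Gaussian summand of variance $t$. By \eqref{eq:frame}, the covariance of the resulting Gaussian matrix dominates that of $\sqrt{ct/N}\,\Gamma$. This gives \eqref{eq:reg}. The local law \eqref{eq:ll} holds because the matrix belongs to the model \eqref{eq:model}.

For (ii), the property \eqref{eq:reg} is clear. Fix $w$ as in \eqref{eq:ll} and put $y=\Im w$. Along $\cH+\Gamma_u+uh$, the drifts of $s$ and $G_{ab}$ are obtained by applying $s\,\partial_w+\frac\sigma2\partial_w^2$ to them. Stop the process when $|s|+\max_{a,b}|G_{ab}|$ exceeds a large constant. Until then, Ward's identity bounds the drifts by $\cO(1/y)$ and the rates of quadratic variation by $\cO(1/y^2)$. By the Burkholder--Davis--Gundy inequality, the increments over bounded times are $\cO_\prec(1/y)$. So with probability $1-\cO(N^{-D})$ the process is never stopped, and \eqref{eq:ll} persists.\qed

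\subsection{Cumulant expansion: proof of Lemma \ref{lem:exp}}\label{app:exp}
Multiply the coordinates at one or two labels $e$ by numbers in $[0,1]$. By \eqref{eq:local}, \eqref{eq:crude} and a resolvent expansion, this changes an admissible function by $\cO_\prec(N^{-1/2})$, uniformly in these numbers. Admissible functions are also deterministically bounded by a power of $N$. Hence their suprema over such modifications obey the same $L^p$ bounds, up to $o(1)$.

Taylor expand all terms of \eqref{eq:exp1} around $x_e=\wt x_e=0$. The variables are centered, so the two sides agree up to $\cO(N^{-1}\|\xi_e\|_2)$ for each $e$. Here H\"older's inequality is used with $\xi_e$ in $L^2$. By Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
N^{-1/2}\sum_e\|\xi_e\|_2\lesssim\nu .
\end{equation}
This proves \eqref{eq:exp1} and the bound on its second term.

Let $\E_e$ be the expectation over the $e$-th triple. Taylor's formula gives $\sqrt N\,\E_e[\xi_e\phi]=\E_e\nabla_e^{(1)}\phi+\mathcal R_e\phi$. The remainder $\mathcal R_e\phi$ is an integral of second derivatives of $\phi$, with weights of size $N^{-1/2}\|\xi_e\|_2$. For $e\ne e'$, apply this identity in both labels, and note that $\|\xi_e\xi_{e'}\|_2=\|\xi_e\|_2\|\xi_{e'}\|_2$. By \eqref{eq:CS}, the terms containing a remainder sum to $\cO(\nu\omega+\nu^2)$.

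For $e=e'$, compare $\phi_{ee}$ with its value at $x_e=\wt x_e=0$, which is independent of $\xi_e$. This gives $\E\,\xi_e^2|\phi_{ee}|\lesssim\E\xi_e^2+N^{-4}$. So the diagonal terms on both sides of \eqref{eq:exp2} sum to $\cO(\nu^2+N^{-1})$.\qed

\subsection{Random determinants: proof of Lemma \ref{lem:det}}\label{app:det}
The pairs $(\bm z,\sum_iz_i)$ with $\bm z$ finitely supported are dense in $\ell^2\times\C$. Take a convergent sequence of such pairs. It suffices to show that $\E Z\overline{Z'}$ converges when $\bm z$ and $\bm z'$ run along it independently, since then $Z$ is Cauchy in $L^2$.

Expanding in principal minors gives $Z=\sum_ST^{|S|/2}\det\Gamma_S\prod_{i\in S}z_i$. The expectation $T^{(|S|+|S'|)/2}\,\E\det\Gamma_S\det\Gamma_{S'}$ depends only on $j=|S\setminus S'|$, $k=|S'\setminus S|$ and $l=|S\cap S'|$. Call it $m_{jkl}$, and put $n=j+k+2l$. Since $(\det\Gamma_S)^2\le(\Tr\Gamma_S^2/|S|)^{|S|}$, we have $|m_{jkl}|\le(Cn)^{n/2}$. Moreover,
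\[
\E Z\overline{Z'}=\sum_{j,k,l}m_{jkl}\,\pi_{jkl},
\]
where $\pi_{jkl}$ is the coefficient of $t_1^jt_2^kt_3^l$ in
\[
\mathcal P:=\prod_i(1+\zeta_i),\qquad \zeta_i:=t_1z_i+t_2\bar z'_i+t_3z_i\bar z'_i .
\]
Writing $\mathcal P=\ee^{\sum_i\zeta_i}\prod_i(1+\zeta_i)\ee^{-\zeta_i}$ shows that $\mathcal P$ converges locally uniformly. Hence each $\pi_{jkl}$ converges.

For a summable majorant, fix $\eta>0$. Choose a finite index set outside of which all members of the sequence have squared norm at most $\eta$. Let $|t_1|=|t_2|=u$ and $|t_3|=u^2$. Inside the finite set we use $\log|1+\zeta_i|\le u(|z_i|+|z_i'|)$. Outside it we use
\[
\log|1+\zeta_i|\le\Re(t_1z_i+t_2\bar z_i')+Cu^2(|z_i|^2+|z_i'|^2).
\]
The sums $\sum_iz_i$ are bounded, so $|\mathcal P|\le C_\eta\ee^{C\eta u^2}$. Cauchy's estimate with $u^2=n/\eta$ gives $|m_{jkl}\pi_{jkl}|\le C_\eta(C\eta)^{n/2}$. This is summable for small $\eta$, which proves the first claim.

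For the second claim, append to $\bm z$ a block of $n$ entries equal to $-h/n$. As $n\to\infty$, the new pair converges to $(\bm z,\sum_iz_i-h)$. Split $\Gamma$ into the corresponding blocks. In probability,
\[
\det\Big(1-\frac{h\sqrt T}n\Gamma_{22}\Big)\to\ee^{-Th^2/2},\qquad \frac1n\Gamma_{12}\Big(1-\frac{h\sqrt T}n\Gamma_{22}\Big)^{-1}\Gamma_{21}\to1 .
\]
Schur's determinant formula now gives the stated identity.\qed

\end{document}
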